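# Quantum soft covering: exact strong converse exponent and second-order rates, with applications to lossy source coding and resolvability

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum soft-covering problem of Atif, Pradhan and Winter asks for an input of small rank whose image under a quantum channel is close to a target state. We show that a semidefinite program determines the best fidelity at each rank to within a factor of two. From it we derive, for every channel, a single-letter formula for the exact strong converse exponent in fidelity. The exponent is positive at all rates below the minimal coherent information. In trace distance we improve the known second-order achievability bounds, and prove a matching converse for a class that includes all irreducibly covariant channels with maximally mixed input.

We give two applications. The first is an exponential strong converse for lossy quantum source coding. The second is a formula for the resolvability rate of an arbitrary quantum channel, as a regularised max-min coherent information. This rate equals the quantum capacity for degradable and for injective channels, but the conjectured equality fails in general.

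## 1. Introduction

A coding theorem locates a threshold rate, but it does not say how sharp the threshold is. That is the role of strong converses, their exponents, and second-order expansions. For covering problems these refinements are well developed when the channel input is classical. Much less is known when the input may be entangled across channel uses.

Soft covering goes back to Wyner [1], and its worst-case form, channel resolvability, to Han and Verdú [2]. For classical channels, Watanabe and Hayashi [3] proved the strong converse and, under a condition on the channel, found the second-order rate. He, Pradhan and Winter [4] found the exact strong converse exponent. For classical-quantum channels, the resolvability rates and their strong converses are due to Hayashi, Cheng and Gao [5]. Second-order rates [6] and exact exponents [7, 8] are known for random codebooks.

The fully quantum problem was introduced by Atif, Pradhan and Winter [9]. A code is now an arbitrary input state, and its size is its rank. They proved one-shot bounds in terms of min-entropies and identified the optimal rate as a minimal coherent information, with a weak converse. He and Pradhan [10] extended this to a relative entropy criterion and gave achievable error exponents. At trace distance $\epsilon$, these two works achieve a second-order term $c(\epsilon)\sqrt{nV}$, with $c(\epsilon)=-\Phi^{-1}(\epsilon^2/100)$ and $c(\epsilon)=\sqrt{2\ln(2/\epsilon)}$ respectively. To our knowledge, neither a strong converse nor a second-order converse was known.

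In this article we first replace the rank constraint by a semidefinite program, at the cost of a factor of at most two in fidelity. Since the loss is multiplicative, the program remains accurate when the fidelity is exponentially small. This yields the exact strong converse exponent, optimised over all codes. We then lower the second-order coefficient to $c(\epsilon)=\Phi^{-1}(1-\epsilon)$, which is strictly smaller than both earlier values. We prove it optimal for a class that contains the Pauli and erasure channels with maximally mixed input.

We next revisit two applications from Ref. [9]. For lossy source coding with a posterior channel criterion [11], we obtain an exponential strong converse. For resolvability, Ref. [9] bounds the rate $\mathcal R(\mathcal N)$ by the strong converse quantum capacity and conjectures $\mathcal R(\mathcal N)\ge Q(\mathcal N)$. The recent strong converse theorems [12, 13] turn that upper bound into $Q(\mathcal N)$. We determine $\mathcal R(\mathcal N)$ for every channel, which also decides the conjecture.

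Section 2 fixes notation. Section 3 contains the one-shot theorem (Theorem 6), the exponent (Theorem 7) and the second-order result (Theorem 10). Sections 4 and 5 treat source coding (Theorem 12) and resolvability (Theorem 14). The direct part of the latter is proved in Section 6, and Section 7 lists what remains open.

## 2. Preliminaries and notations

All spaces are finite dimensional and logarithms are natural. Inverses and logarithms of positive operators are taken on the support. Superscripts denote marginals, $\|\cdot\|$ is the operator norm, and $[x]^+=\max\{x,0\}$. The standard normal distribution function is $\Phi$. We write $F(\rho,\nu)=\|\sqrt\rho\sqrt\nu\|_1^2$ and $T(\rho,\nu)=\frac12\|\rho-\nu\|_1$.

A channel $\mathcal N:A\to B$ has a Stinespring isometry $U:A\to B\otimes E$ and a complementary channel $\mathcal N^c$. We put $\Pi=UU^\dagger$ and $\omega_\sigma=U\sigma U^\dagger$. The set of input states with output $\rho$ is $\mathcal S(\rho,\mathcal N)$, and we always assume it is non-empty.

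We identify a vector $|x\rangle=\sum x_{bc}|b\rangle|c\rangle\in B\otimes C$ with the matrix $x=(x_{bc})$. Its marginals are $xx^\dagger$ on $B$ and $(x^\dagger x)^{\mathsf T}$ on $C$.

### 2.1. Useful definitions

**Definition 1 (Coherent information and its variance).** For an input $\sigma$ with $\rho=\mathcal N(\sigma)$ and $\tau=\mathcal N^c(\sigma)$, let
$$Z=\mathbb 1\otimes\log\tau-\log\rho\otimes\mathbb 1 .$$
Its mean in the state $\omega_\sigma$ is $I_c(\sigma,\mathcal N)=S(\rho)-S(\tau)$. Its variance is $V(\sigma,\mathcal N)$, the quantity used in Refs. [9, 10]. We set
$$I_\star(\rho,\mathcal N)=\min_{\sigma\in\mathcal S(\rho,\mathcal N)}I_c(\sigma,\mathcal N).$$

**Definition 2 (Covering program).** Let $\Omega=\sqrt\rho\,\Pi\sqrt\rho$, an operator on $B\otimes E$. For real $r>0$,
$$G_r(\rho,\mathcal N)=\max\{\operatorname{Tr}\Omega J:\ J\ge0,\ J^B\le\mathbb 1,\ J^E\le r\mathbb 1\}.$$
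Since $0\ne\Omega\le\rho\otimes\mathbb 1$, we have $0<G_r\le1$.

**Definition 3 (Exponent function).** For $0<s<1$, let
$$\psi(s)=-\log\inf_{X,Y}\big\|U^\dagger\big(\sqrt\rho\,X^{s-1}\sqrt\rho\otimes Y^{-s}\big)U\big\|,$$
where $X$ and $Y$ range over positive definite states on $B$ and $E$. Put
$$\Gamma(R)=\sup_{0<s<1}\{\psi(s)-sR\}.$$

### 2.2. Useful lemmas

We use the following standard facts [14].

- Fuchs–van de Graaf: $1-\sqrt F\le T\le\sqrt{1-F}$.
- Fannes–Audenaert: $|S(\rho)-S(\nu)|\le T(\rho,\nu)\log d+\log2$ in dimension $d$.
- Gentle measurement: if a projector accepts a state with probability $1-\eta$, then projecting and renormalising moves the state by at most $\sqrt\eta$ in trace distance.
- Pinching: a positive operator is at most $v$ times its pinching by $v$ orthogonal projectors that sum to $\mathbb 1$.

The next lemma is a dual form of the noncommutative Khintchine inequality. The case $t=1$ and the method of proof are due to Haagerup and Musat [15].

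**Lemma 4 (Bounded lifting).** Let $t>0$, and let finitely many matrices satisfy $\sum_jx_jx_j^\dagger\le\mathbb 1$ and $\sum_jx_j^\dagger x_j\le t\mathbb 1$. Let $g_j$ be independent standard complex Gaussians. Then there is a random matrix $K$ with $\|K\|\le\sqrt{1+t}$ and $\mathbb E\,\bar g_jK=x_j$ for all $j$.

*Proof.* See the Appendix. ∎

## 3. Quantum soft covering

**Definition 5 (Covering code [9]).** A code of size $\Theta$ for $(\rho,\mathcal N)$ is an input state $\hat\sigma$ of rank at most $\Theta$. The largest value of $F(\rho,\mathcal N(\hat\sigma))$ over such codes is $F_\Theta(\rho,\mathcal N)$. The smallest size of a code with $T(\rho,\mathcal N(\hat\sigma))\le\epsilon$ is $\Theta_\epsilon(\rho,\mathcal N)$.

The one-shot converse of Ref. [9] is a non-convex minimisation over approximate preimages of $\rho$, and its direct part has an additive error. Our first result is convex and multiplicative. For $\Theta=r=1$ it is an instance of the little noncommutative Grothendieck inequality [16].

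**Theorem 6 (One-shot quantum covering).** For every pair $(\rho,\mathcal N)$, integer $\Theta\ge1$ and real $r>0$,
$$\frac{\Theta}{\Theta+r}\,G_r(\rho,\mathcal N)\le F_\Theta(\rho,\mathcal N)\le G_\Theta(\rho,\mathcal N).$$
In particular, $\frac12G_\Theta\le F_\Theta\le G_\Theta$.

*Proof.* Let $|M|=\Theta$, and view vectors in $B\otimes(E\otimes M)$ as matrices. Purified codes correspond to unit vectors $x$ in the range of $\Pi\otimes\mathbb 1_M$, and the output is $xx^\dagger$. Now
$$\sqrt{F(\rho,xx^\dagger)}=\|\sqrt\rho\,x\|_1=\max_{\|K\|\le1}|\langle K|\sqrt\rho|x\rangle|.$$
Maximising over $x$ gives
$$F_\Theta=\max_{\|K\|\le1}\langle K|\Omega\otimes\mathbb 1_M|K\rangle.\tag{1}$$
For a contraction $K$, the operator $J=\operatorname{Tr}_M|K\rangle\langle K|$ satisfies $J^B=KK^\dagger\le\mathbb 1$ and $J^E=\operatorname{Tr}_M(K^\dagger K)^{\mathsf T}\le\Theta\mathbb 1$. This proves the upper bound.

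For the lower bound, let $J=\sum_i|a_i\rangle\langle a_i|$ be optimal for $G_r$. For $j=(i,k)$ put $|x_j\rangle=\Theta^{-1/2}|a_i\rangle|k\rangle^M$. Then
$$\sum_jx_jx_j^\dagger=J^B\le\mathbb 1,\qquad\sum_j(x_j^\dagger x_j)^{\mathsf T}=J^E\otimes\frac{\mathbb 1_M}{\Theta}\le\frac r\Theta\mathbb 1.$$
Take $K$ from Lemma 4 with $t=r/\Theta$. The $g_j$ are orthonormal, so Bessel's inequality gives
$$\mathbb E\langle K|\Omega\otimes\mathbb 1|K\rangle\ge\sum_j\langle x_j|\Omega\otimes\mathbb 1|x_j\rangle=G_r.$$
Inserting the contraction $K/\sqrt{1+t}$ in (1) and averaging finishes the proof. ∎

We now evaluate the program on tensor powers. Fidelity exponents for the related tasks of randomness extraction and state merging were found in Refs. [17, 18]. In those tasks the state is given. Here it is chosen freely from $A^{\otimes n}$, and the answer is still single-letter.

**Theorem 7 (Exact strong converse exponent).** Let $R\ge0$ and $\Theta_n=\lfloor e^{nR}\rfloor$. Then $F_{\Theta_n}(\rho^{\otimes n},\mathcal N^{\otimes n})\le e^{-n\Gamma(R)}$ for every $n$, and
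$$\lim_{n\to\infty}-\frac1n\log F_{\Theta_n}(\rho^{\otimes n},\mathcal N^{\otimes n})=\Gamma(R).$$
Moreover, $\Gamma(R)>0$ if and only if $R<I_\star(\rho,\mathcal N)$. Hence every code of rate at most $R$ has trace distance at least $1-e^{-n\Gamma(R)/2}$, and for all $\epsilon\in(0,1)$,
$$\lim_{n\to\infty}\frac1n\log\Theta_\epsilon(\rho^{\otimes n},\mathcal N^{\otimes n})=[I_\star(\rho,\mathcal N)]^+.\tag{2}$$

*Proof.* Write $G^{(n)}_r=G_r(\rho^{\otimes n},\mathcal N^{\otimes n})$. On operators, a subscript $n$ denotes the $n$th tensor power. Given $s,X,Y$, put $D=X^{(1-s)/2}\otimes Y^{s/2}$.

*Step 1: the converse.* The norm in Definition 3 equals $\kappa=\|D^{-1}\Omega D^{-1}\|$, so $\Omega\le\kappa D^2$. Taking tensor powers and using the weighted arithmetic–geometric mean inequality for commuting operators,
$$\Omega_n\le\kappa^nX_n^{1-s}\otimes Y_n^s\le\kappa^nr^s\Big[(1-s)X_n\otimes\mathbb 1+\frac sr\,\mathbb 1\otimes Y_n\Big].$$
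The bracket has trace at most one against any feasible $J$. Optimising over $X$, $Y$ and $s$ gives
$$G^{(n)}_{e^{nR}}\le e^{-n\Gamma(R)}\qquad\text{for all real }R.\tag{3}$$
By Theorem 6, $F_{\Theta_n}$ lies between $\frac13G^{(n)}_{e^{nR}}$ and $G^{(n)}_{e^{nR}}$. This proves the first claim and reduces the second to the program.

*Step 2: reduction to supporting lines.* Tensor products of feasible points give $G^{(n+m)}_{rr'}\ge G^{(n)}_rG^{(m)}_{r'}$. By Fekete's lemma,
$$g(R)=\lim_n-\tfrac1n\log G^{(n)}_{e^{nR}}$$
exists and is finite for all real $R$. The same inequality makes $g$ midpoint convex. Rescaling $J$ shows $G_r\le G_{r'}\le(r'/r)G_r$ for $r\le r'$. So $g$ is convex, with slopes in $[-1,0]$.

Let $g^*(s)=\inf_\Delta\{g(\Delta)+s\Delta\}$. Then $g(R)=\max_{0\le s\le1}\{g^*(s)-sR\}$. By (3), $g^*\ge\psi$ on $(0,1)$. As $g^*$ is concave and finite there, the maximum equals the supremum over $(0,1)$. It therefore suffices to find, for each $s\in(0,1)$, a real $\Delta$ with
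$$g(\Delta)+s\Delta\le\psi(s).\tag{4}$$

*Step 3: a tilted state.* Put $\mu_\sigma=\sqrt\rho\,\omega_\sigma\sqrt\rho$. By Lieb's theorem [19], $(X,Y)\mapsto X^{1-s}\otimes Y^s$ is jointly operator concave, so its inverse is jointly operator convex. Sion's minimax theorem [20] then gives
$$e^{-\psi(s)}=\max_\sigma\inf_{X,Y}\operatorname{Tr}\mu_\sigma(X^{s-1}\otimes Y^{-s}).\tag{5}$$
Fix a maximiser $\sigma$ and write $\mu=\mu_\sigma$. The value in (5) is at least $\|\Omega\|$, so $\mu\ne0$.

Now minimise the trace in (5) over states $X,Y$ whose supports are those of $\mu^B,\mu^E$. The trace dominates both $\operatorname{Tr}\mu^BX^{s-1}$ and $\operatorname{Tr}\mu^EY^{-s}$. It therefore diverges at the boundary of this set, and the minimum $\gamma$ is attained. Mixing the minimisers with a vanishing amount of the maximally mixed state shows $\gamma\ge e^{-\psi(s)}$.

For the minimisers, define the state $\xi=D^{-1}\mu D^{-1}/\gamma$. We claim that
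$$\xi^B=X,\qquad\xi^E=Y.\tag{6}$$
Let $H=\operatorname{Tr}_E(Y^{-s/2}\mu Y^{-s/2})$, and let $\hat X$ be the state proportional to $H^{1/(2-s)}$. With $Y$ fixed, the objective is a constant times $\operatorname{Tr}\hat X^{2-s}X^{s-1}$. The Petz Rényi divergence of order $2-s$ is non-negative and vanishes only on equal states, so $X=\hat X$. Thus $\xi^B\propto X^{(s-1)/2}HX^{(s-1)/2}\propto X$. The same argument with order $1+s$ gives $\xi^E=Y$.

*Step 4: a feasible point.* Let $\Delta=S(X)-S(Y)$ and $\delta>0$. Let $P_X$ project onto the eigenvalues of $X_n$ between $e^{-n(S(X)+\delta)}$ and $e^{-n(S(X)-\delta)}$. Define $P_Y$ likewise, and put $P=P_X\otimes P_Y$. By (6) and the law of large numbers, $\operatorname{Tr}P\xi_n\to1$. Set
$$J=c\,D_n^{-1}P\xi_nPD_n^{-1},\qquad c=e^{n(s\Delta-2\delta)}.$$
Using (6) again,
$$J^B\le c\,e^{ns(S(Y)+\delta)}P_XX_n^s\le\mathbb 1,\qquad J^E\le c\,e^{n(1-s)(S(X)+\delta)}P_YY_n^{1-s}\le e^{n\Delta}\mathbb 1.$$
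To bound the objective, let $m=\sqrt\rho\,U\sqrt\sigma$ and $h=D^{-1}m/\sqrt\gamma$, so that $\xi=hh^\dagger$. Then $J=kk^\dagger$ with $k=\sqrt c\,D_n^{-1}Ph_n$. Cauchy–Schwarz against $\sqrt{\sigma_n}$ gives
$$\operatorname{Tr}\Omega_nJ=\|U_n^\dagger\sqrt{\rho_n}\,k\|_2^2\ge|\operatorname{Tr}m_n^\dagger k|^2=c\,\gamma^n(\operatorname{Tr}P\xi_n)^2.$$
Hence $g(\Delta)\le\psi(s)-s\Delta+2\delta$. Letting $\delta\to0$ proves (4), and so $g=\Gamma$.

*Step 5: positivity.* The achievability theorem of Ref. [9] (or Theorem 10 below) gives $\Gamma(R)=0$ for $R>[I_\star]^+$. By continuity this also holds at $R=[I_\star]^+$.

Conversely, suppose $\Gamma(R)=0$. Let $\sigma_s$ be maximisers in (5), converging to some $\sigma_0$ along a sequence $s\to0$. For all $X,Y$,
$$e^{-sR}\le\operatorname{Tr}\mu_{\sigma_s}(X^{s-1}\otimes Y^{-s}).\tag{7}$$
In the limit, $1\le\operatorname{Tr}\sqrt\rho\,\mathcal N(\sigma_0)\sqrt\rho\,X^{-1}$. The infimum of the right side over $X$ is $F(\rho,\mathcal N(\sigma_0))$, so $\mathcal N(\sigma_0)=\rho$.

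Next, in (7) let $X$ tend to $\rho$ through mixtures with the maximally mixed state. For every $\delta>0$ this gives
$$e^{-sR}\le\operatorname{Tr}\omega_{\sigma_s}\big((\rho+\delta\mathbb 1)^s\otimes Y^{-s}\big).$$
Expanding to first order in $s$,
$$-R\le\operatorname{Tr}\rho\log(\rho+\delta\mathbb 1)-\operatorname{Tr}\mathcal N^c(\sigma_0)\log Y.$$
Letting $\delta\to0$ and optimising over $Y$ yields $R\ge I_c(\sigma_0,\mathcal N)\ge I_\star$. The remaining claims follow from the Fuchs–van de Graaf inequalities and achievability. ∎

**Remark 8.** The infimum defining $\psi$ is a convex problem, so $X$ and $Y$ may be averaged over symmetries. For a qubit Pauli channel with error distribution $p$ and $\rho=\mathbb 1/2$, this makes $X=\mathbb 1/2$ and $Y$ diagonal. The norm becomes $2^{-s}\sum_ip_iY_{ii}^{-s}$. In terms of the Rényi entropy,
$$\Gamma(R)=\sup_{0<s<1}s\big(\log2-H_{1/(1+s)}(p)-R\big).$$

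For the second order we work directly in trace distance. Let $\{\tau>\gamma\rho\}$ be the projector onto the strictly positive eigenspace of $\mathbb 1\otimes\tau-\gamma\rho\otimes\mathbb 1$. The direct part below follows the splitting strategy used for classical inputs in Ref. [6]. The converse adapts Li's Gram–Schmidt test [21].

**Proposition 9 (One-shot bounds in trace distance).** Let $\gamma>0$ and $\Theta\ge1$.

(a) Let $\sigma\in\mathcal S(\rho,\mathcal N)$, and let $\tau=\mathcal N^c(\sigma)$ have $v$ distinct eigenvalues. Some code $\hat\sigma$ of size $\Theta$ satisfies
$$T(\rho,\mathcal N(\hat\sigma))\le\operatorname{Tr}\omega_\sigma\{\tau>\gamma\rho\}+\sqrt{v\gamma/\Theta}.$$

(b) For every state $\tau$ on $E$, every code $\hat\sigma$ of size $\Theta$ satisfies
$$T(\rho,\mathcal N(\hat\sigma))\ge\operatorname{Tr}\omega_{\hat\sigma}\{\tau>\gamma\rho\}-\Theta/\gamma.$$

*Proof.* (a) Write $\omega_\sigma=\sum_i|a_i\rangle\langle a_i|$ with orthogonal $a_i$, and define $x_j$ as in the proof of Theorem 6. With independent uniform phases $\theta_j$, the vector $x=\sum_j\theta_jx_j$ has norm one and purifies a code. Also $\mathbb E\,xx^\dagger=\rho$.

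Let $P^\perp=\{\tau>\gamma\rho\}$ and $P=\mathbb 1-P^\perp$. Put $|y\rangle=P|x\rangle$ and $|z\rangle=P^\perp|x\rangle$, and define $y_j,z_j$ in the same way. Then
$$xx^\dagger=yx^\dagger+(yz^\dagger)^\dagger+zz^\dagger.$$
The last term satisfies $\mathbb E\|zz^\dagger-\mathbb Ezz^\dagger\|_1\le2\operatorname{Tr}\omega_\sigma P^\perp$.

For the other two, let $u\in\{x,z\}$. The columns of each $y_j$ lie in the support of $\rho$, and $\|L\|_1\le\|\rho^{-1/2}L\|_2$ for any matrix $L$ with this property. The variables $\theta_j\bar\theta_l$ with $j\ne l$ are orthonormal. Therefore
$$\big(\mathbb E\|yu^\dagger-\mathbb Eyu^\dagger\|_1\big)^2\le\sum_{j,l}\operatorname{Tr}\big(y_j^\dagger\rho^{-1}y_j\,u_l^\dagger u_l\big)=\frac1\Theta\operatorname{Tr}P\omega_\sigma P(\rho^{-1}\otimes\tau_u),$$
where $\tau_x=\tau$ and $\tau_z=\operatorname{Tr}_BP^\perp\omega_\sigma P^\perp$.

With $Q_t$ the spectral projectors of $\tau$, we have $P^\perp=\sum_t\{\gamma\rho<t\}\otimes Q_t$. The pinching of $\tau_z$ by the $Q_t$ is thus at most $\tau$, so $\tau_z\le v\tau$. Since $P(\rho^{-1}\otimes\tau)P\le\gamma\mathbb 1$, the last display is at most $v\gamma/\Theta$. Adding the three contributions and halving proves (a) on average, and hence for some choice of phases.

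(b) Diagonalise $\tau\otimes\mathbb 1_M=\sum_jt_j|j\rangle\langle j|$ with $t_1\le t_2\le\cdots$. Write a purification of $\omega_{\hat\sigma}$ as $\sum_j|u_j\rangle^B|j\rangle^{EM}$. The projectors $\Lambda_j=\{\gamma\rho<t_j\}$ increase with $j$. Let $\Lambda$ project onto the span of the vectors $\Lambda_ju_j$.

Projecting $u_j$ onto the line through $\Lambda_ju_j$ shows $\|\Lambda u_j\|\ge\|\Lambda_ju_j\|$. Hence
$$\operatorname{Tr}\mathcal N(\hat\sigma)\Lambda\ge\sum_j\|\Lambda_ju_j\|^2=\operatorname{Tr}\omega_{\hat\sigma}\{\tau>\gamma\rho\}.$$
Apply Gram–Schmidt to the vectors $\Lambda_ju_j$ in order. The unit vector produced at step $j$, if any, lies in the range of $\Lambda_j$. So $\operatorname{Tr}\rho\Lambda\le\sum_jt_j/\gamma=\Theta/\gamma$, and subtracting proves (b). ∎

**Theorem 10 (Second-order rates).** Let $\sigma\in\mathcal S(\rho,\mathcal N)$, $I=I_c(\sigma,\mathcal N)$, $V=V(\sigma,\mathcal N)$ and $\epsilon\in(0,1)$. Then
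$$\log\Theta_\epsilon(\rho^{\otimes n},\mathcal N^{\otimes n})\le\big[nI+\sqrt{nV}\,\Phi^{-1}(1-\epsilon)\big]^++O(\log n).\tag{8}$$
Equality holds in (8) if $V>0$, the states $\rho$ and $\tau=\mathcal N^c(\sigma)$ are positive definite, and
$$U^\dagger ZU\ \text{ and }\ U^\dagger Z^2U\ \text{ are multiples of }\mathbb 1_A.\tag{9}$$

*Proof.* Apply Proposition 9(a) to $\sigma^{\otimes n}$, for which $v\le(n+1)^{|E|}$. The first term is the probability that a sum of $n$ independent copies of $Z$ exceeds $\log\gamma$. By the Berry–Esseen theorem (or trivially, if $V=0$), it is at most $\epsilon-n^{-1/2}$ for some
$$\log\gamma=nI+\sqrt{nV}\,\Phi^{-1}(1-\epsilon)+O(1).$$
Taking $\Theta=\lceil nv\gamma\rceil$ gives (8).

For the converse, let $\hat\sigma$ be any state on $A^{\otimes n}$. In the state $\omega_{\hat\sigma}$, the observable $\sum_i(Z_i-I)$ has characteristic function $\operatorname{Tr}\hat\sigma\,C(u)^{\otimes n}$. By (9),
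$$C(u)=U^\dagger e^{iu(Z-I)}U=(1-Vu^2/2)\mathbb 1+O(|u|^3).$$
So there are $u_0,c>0$ such that, for $|u|\le u_0$, we have $\|C(u)\|\le e^{-Vu^2/4}$ and, by telescoping,
$$\big\|C(u)^{\otimes n}-e^{-nVu^2/2}\mathbb 1\big\|\le c\,n|u|^3e^{-(n-1)Vu^2/4}.$$
Esseen's smoothing inequality [22, Sec. XVI.3] bounds the Kolmogorov distance to the centred normal law of variance $nV$ by a constant times
$$\int_{-u_0}^{u_0}n\,u^2e^{-(n-1)Vu^2/4}\,du+\frac1{u_0\sqrt{nV}}=O(n^{-1/2}),$$
uniformly in $\hat\sigma$. Proposition 9(b) with $\tau^{\otimes n}$ and $\gamma=\sqrt n\,\Theta$ now gives
$$\epsilon\ge1-\Phi\Big(\frac{\log(\sqrt n\,\Theta)-nI}{\sqrt{nV}}\Big)-O(n^{-1/2}).$$
Together with $\Theta\ge1$, this is the reverse of (8). ∎

**Remark 11.** Suppose $\mathcal N$ is covariant under a group acting irreducibly on $A$, and $\sigma=\mathbb 1/|A|$. Restrict $B$ and $E$ to the supports of $\rho$ and $\tau$, which contain all outputs. Each $U^\dagger Z^kU$ commutes with the group, so (9) holds by Schur's lemma. For Pauli channels, $V$ is the variance of $\log p_i$ under $p$. The classical converse in Ref. [3] assumes the analogue of the first half of (9).

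## 4. Lossy quantum source coding

We recall the problem of Refs. [9, 11], labelling systems so that the posterior channel is $\mathcal N:A\to B$. The source purifies a reference $B^n$ in the state $\rho^{\otimes n}$. An encoder maps the source to a system of dimension $\Theta$, and a decoder produces a reconstruction $C\simeq A^n$. Call the resulting state $\xi^{B^nC}$. The error is $T(\xi,\upsilon)$, where $\upsilon=(\mathcal N^{\otimes n}\otimes\mathrm{id}_C)(\Psi)$ and $\Psi^{A^nC}$ is the canonical purification of $\xi^C$.

The optimal rate for vanishing error is $[I_\star(\rho,\mathcal N)]^+$ [9, 11]. The reduction from source codes to covering codes in Ref. [9] requires an isometric decoder. The covering program handles all decoders.

**Theorem 12 (Strong converse for lossy compression).** Every protocol with $\Theta\le e^{nR}$ has error at least $1-e^{-n\Gamma(R)/2}$. This tends to one exponentially fast whenever $R<I_\star(\rho,\mathcal N)$.

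*Proof.* A pure state $\phi^{B^nC}$ of Schmidt rank at most $\Theta$ satisfies $\phi\le\Theta\,\phi^{B^n}\otimes\mathbb 1$. The state $\xi$ is a mixture of such states, so $\xi\le\Theta\,\rho^{\otimes n}\otimes\mathbb 1$.

The vector $|\upsilon\rangle=U^{\otimes n}|\Psi\rangle$ purifies $\upsilon$. By Uhlmann's theorem, some purification of $\xi$ has squared overlap $F(\xi,\upsilon)$ with $|\upsilon\rangle|0\rangle$, where $|0\rangle$ is an ancilla state. Projecting the ancilla onto $|0\rangle$ gives a vector $\chi$ on $B^nE^nC$ with $\chi^{B^nC}\le\xi$ and $|\langle\upsilon|\chi\rangle|^2=F(\xi,\upsilon)$.

Let $|k\rangle=(\rho^{\otimes n})^{-1/2}|\chi\rangle$ and $J=k^{B^nE^n}$. Then $J^{B^n}\le\mathbb 1$ and $\|J^{E^n}\|=\|k^{B^nC}\|\le\Theta$. Therefore
$$F(\xi,\upsilon)\le\langle\chi|\Pi^{\otimes n}|\chi\rangle=\operatorname{Tr}\Omega^{\otimes n}J\le G_\Theta(\rho^{\otimes n},\mathcal N^{\otimes n}).$$
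The claim follows from (3) and $T\ge1-\sqrt F$. ∎

## 5. Quantum channel resolvability

In resolvability the target is an arbitrary output of $\mathcal N^{\otimes n}$, with no product structure.

**Definition 13 (Resolvability rate [9]).** Let $\Theta_\epsilon(\mathcal N)=\max_\sigma\Theta_\epsilon(\mathcal N(\sigma),\mathcal N)$, and
$$\mathcal R(\mathcal N)=\sup_{\epsilon>0}\limsup_{n\to\infty}\frac1n\log\Theta_\epsilon(\mathcal N^{\otimes n}).$$

**Theorem 14 (Resolvability of a quantum channel).** Let
$$L_n=\sup_\rho\ \min_{\sigma\in\mathcal S(\rho,\mathcal N^{\otimes n})}\big[I_c(\sigma,\mathcal N^{\otimes n})\big]^+,$$
where $\rho$ ranges over the outputs of $\mathcal N^{\otimes n}$. For every $\epsilon\in(0,1)$,
$$\log\Theta_\epsilon(\mathcal N^{\otimes n})\le L_n+O(n^{3/4}),\tag{10}$$
and
$$\mathcal R(\mathcal N)=\lim_{n\to\infty}\frac1n\log\Theta_\epsilon(\mathcal N^{\otimes n})=\lim_{n\to\infty}\frac{L_n}n=\sup_n\frac{L_n}n.$$

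*Proof.* The bound (10) is proved in Section 6. For the converse, fix $m$ and an output $\rho$ of $\mathcal N^{\otimes m}$. Write $n=km+j$ with $0\le j<m$. Take as target $\rho^{\otimes k}$ tensored with any output of the last $j$ uses.

Discarding the last $j$ inputs of a code multiplies its rank by at most $|A|^m$ and does not increase the error. Applying (2) to $(\rho,\mathcal N^{\otimes m})$ and optimising over $\rho$ gives
$$\liminf_n\frac1n\log\Theta_\epsilon(\mathcal N^{\otimes n})\ge\frac{L_m}m .$$
This holds for all $m$, and with (10) it proves all the equalities. ∎

**Corollary 15.** We have $\mathcal R(\mathcal N)=Q(\mathcal N)$ whenever $\mathcal N^c=\mathcal L\circ\mathcal N$ for some linear map $\mathcal L$. This includes all degradable channels and all channels that are injective as linear maps. In contrast, the partial trace $\operatorname{Tr}_E:B\otimes E\to B$ has
$$\mathcal R=\big[\log|B|-\log|E|\big]^+,\qquad Q=\log|B|.$$
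So the conjecture $Q\le\mathcal R$ of Ref. [9] is false in general.

*Proof.* The relation $\mathcal N^c=\mathcal L\circ\mathcal N$ passes to tensor powers, and it makes $I_c$ constant on each set $\mathcal S(\rho,\mathcal N^{\otimes n})$. Thus $L_n=\max_\sigma I_c(\sigma,\mathcal N^{\otimes n})$, whose regularisation is $Q(\mathcal N)$ by the quantum capacity theorem [14].

For the partial trace, the input $\rho\otimes\mathbb 1/|E|^n$ maximises the entropy of the environment. Hence $I_\star=S(\rho)-n\log|E|$, which is largest for maximally mixed $\rho$. ∎

## 6. Proof of the direct part of the resolvability theorem

The difficulty is that $L_n$ bounds only an average, whereas covering requires a tail bound. We split an input into pieces on which the spectra of both marginals are nearly flat. If pieces with too much coherent information carried substantial weight, replacing them would raise the entropy of the environment while hardly changing the output. We choose the input so that this cannot happen.

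### 6.1. A localisation lemma

Fix $w>0$. For integers $a\ge0$ and real $x\ge0$, let
$$f_a(x)=\cos\big(\tfrac\pi2(x/w-a)\big)\quad\text{if }|x/w-a|\le1,$$
and $f_a(x)=0$ otherwise. Then $\sum_af_a^2=1$, and the curve $x\mapsto(f_a(x))_a$ in $\ell^2$ has speed $\pi/(2w)$.

The next lemma says that coarse measurements of both spectra barely move a state out of the range of the channel isometry. It is closely related to the local support estimate of Cheng and Tomamichel for tilted states [12]. The key step is a bound on the conditional entropy variance by the local dimension, of the kind found in Ref. [23].

**Lemma 16.** Let $\omega$ be a state supported on the range of $\Pi^{\otimes n}$, with marginals $\rho$ on $B^n$ and $\tau$ on $E^n$. Put $P_a=f_a(-\log\rho)$ and $Q_b=f_b(-\log\tau)$, with the logarithms set to zero on the kernels. Let
$$\omega_{ab}=(P_a\otimes Q_b)\,\omega\,(P_a\otimes Q_b).$$
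Then $\sum_{a,b}\omega_{ab}^{B^n}=\rho$, and
$$\eta:=\sum_{a,b}\operatorname{Tr}(\mathbb 1-\Pi^{\otimes n})\omega_{ab}\le\pi^2(|B|+|E|)\frac n{w^2}.$$

*Proof.* The first claim holds because $\sum_aP_a^2=\mathbb 1$, $\sum_bQ_b^2=\mathbb 1$, and $P_a$ commutes with $\rho$.

For $0\le\nu\le\mathbb 1$, define the isometry $W_\nu=\sum_af_a(-\log\nu)\otimes|a\rangle$. Let $\rho_i=\mathbb 1_{B_i}\otimes\operatorname{Tr}_{B_i}\rho$, and recall that $\rho\le|B|\rho_i$. Let $(\lambda_j,e_j)$ and $(\mu_k,e_k')$ be the eigenpairs of $\rho$ and $\rho_i$. Using the speed of the curve and then $(\log x)^2\le x+1/x$,
$$\begin{aligned}\|(W_\rho-W_{\rho_i})\sqrt\rho\|_2^2&\le\frac{\pi^2}{4w^2}\sum_{j,k}\lambda_j|\langle e_j|e'_k\rangle|^2\Big(\log\frac{\lambda_j}{\mu_k}\Big)^2\\&\le\frac{\pi^2}{4w^2}\big(\operatorname{Tr}\rho^2\rho_i^{-1}+\operatorname{Tr}\rho_i\big)\le\frac{\pi^2|B|}{2w^2}.\end{aligned}$$
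Only terms with $\lambda_j,\mu_k>0$ occur in the sum. The same bound, with $|E|$, holds for $\tau$ and $\tau_i=\mathbb 1_{E_i}\otimes\operatorname{Tr}_{E_i}\tau$.

Let $\Pi_i$ be $\Pi$ acting on $B_iE_i$. The isometry $W_{\rho_i}\otimes W_{\tau_i}$ acts trivially there, so $(\mathbb 1-\Pi_i)(W_{\rho_i}\otimes W_{\tau_i})\sqrt\omega=0$. By the triangle inequality,
$$\|(\mathbb 1-\Pi_i)(W_\rho\otimes W_\tau)\sqrt\omega\|_2^2\le\pi^2(|B|+|E|)/w^2.$$
Now sum over $i$ and use $\mathbb 1-\Pi^{\otimes n}\le\sum_i(\mathbb 1-\Pi_i)$. ∎

### 6.2. Proof of the bound (10)

Write $\mathcal M=\mathcal N^{\otimes n}$ and $d=\max\{|B|,|E|,2\}$, and fix a target output $\rho_0$. All constants below depend only on $d$ and $\epsilon$.

*Choice of input.* Let $\lambda=2n(\log d)/\epsilon$, and let $\sigma$ maximise
$$S(\mathcal M^c(\sigma))-\lambda\,T(\mathcal M(\sigma),\rho_0).$$
Put $\rho=\mathcal M(\sigma)$ and $\tau=\mathcal M^c(\sigma)$. An exact preimage of $\rho_0$ has non-negative value, so $T(\rho,\rho_0)\le\epsilon/2$. By optimality and the triangle inequality, every input $\sigma'$ satisfies
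$$S(\mathcal M^c(\sigma'))\le S(\tau)+\lambda\,T(\mathcal M(\sigma'),\rho).\tag{11}$$

*Decomposition.* Apply Lemma 16 to $\omega=\omega_\sigma$ with $w=n^{3/4}$, so that $\sqrt\eta=O(n^{-1/4})$. Let $k=(a,b)$ range over the finitely many pairs with $p_k=\operatorname{Tr}\omega_k>0$. By gentle measurement and Jensen's inequality, there are inputs $\sigma_k$ with
$$\delta_k:=T(\omega_{\sigma_k},\omega_k/p_k),\qquad\sum_kp_k\delta_k\le\sqrt\eta.$$
If $\omega_k$ is orthogonal to $\Pi^{\otimes n}$, any $\sigma_k$ will do.

We have $\omega_k^{B^n}\le P_a\rho P_a\le e^{-(a-1)w}\mathbb 1$, and likewise on $E^n$. The Fannes–Audenaert inequality therefore gives
$$S(\mathcal M(\sigma_k))\ge aw-\zeta_k,\qquad S(\mathcal M^c(\sigma_k))\ge bw-\zeta_k,\tag{12}$$
where $\zeta_k=w-\log p_k+\delta_kn\log d+\log2$. The supports of the functions $f_a$ also give
$$\Big|\sum_kp_k\,aw-S(\rho)\Big|\le w,\qquad\Big|\sum_kp_k\,bw-S(\tau)\Big|\le w.\tag{13}$$
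A non-negative integer variable of mean $m$ has entropy at most $1+\log(1+m)$. By (13), $H(p)=O(\log n)$, and so $\sum_kp_k\zeta_k=O(n^{3/4})$.

*Replacement.* Among inputs with the same output as $\sigma_k$, let $\sigma_k'$ maximise the entropy of the environment. By the definition of $L_n$ and by (12),
$$\begin{aligned}S(\mathcal M^c(\sigma'_k))&\ge\max\{S(\mathcal M^c(\sigma_k)),\,S(\mathcal M(\sigma_k))-L_n\}\\&\ge bw+[(a-b)w-L_n]^+-\zeta_k.\end{aligned}$$
Let $\sigma'=\sum_kp_k\sigma'_k$. Concavity of the entropy and (13) give
$$S(\mathcal M^c(\sigma'))\ge S(\tau)+\sum_kp_k[(a-b)w-L_n]^+-O(n^{3/4}).$$
The output of $\sigma'$ is within $\sqrt\eta$ of $\sum_k\omega_k^{B^n}=\rho$, and $\lambda\sqrt\eta=O(n^{3/4})$. Comparing with (11), there is a constant $c>0$ with
$$\sum_kp_k[(a-b)w-L_n]^+\le c\,n^{3/4}.$$
Call $k$ *good* if $(a-b)w\le\ell:=L_n+12c\,n^{3/4}/\epsilon^2$. By Markov's inequality, the good pairs have total probability at least $1-\epsilon^2/12$.

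*The code.* Set
$$J=\rho^{-1/2}\Big(\sum_{k\text{ good}}\omega_k\Big)\rho^{-1/2}.$$
Then $J^{B^n}\le\mathbb 1$. For a good pair, $P_a^2\rho^{-1}\le e^{\ell+(b+1)w}P_a^2$. Summing first over $a$,
$$J^{E^n}\le\sum_be^{\ell+(b+1)w}Q_b\tau Q_b\le e^{\ell+2w}\mathbb 1.$$
So $J$ is feasible for $r=e^{\ell+2w}$, and
$$G_r(\rho,\mathcal M)\ge\sum_{k\text{ good}}\operatorname{Tr}\Pi^{\otimes n}\omega_k\ge1-\frac{\epsilon^2}{12}-\eta.$$
Take $\Theta=\lceil12r/\epsilon^2\rceil$. Once $\eta\le\epsilon^2/12$, Theorem 6 gives $F_\Theta(\rho,\mathcal M)\ge1-\epsilon^2/4$. The output of the optimal code is then within $\epsilon/2$ of $\rho$, and hence within $\epsilon$ of $\rho_0$. Finally, $\log\Theta=L_n+O(n^{3/4})$ uniformly in $\rho_0$. ∎

## 7. Conclusions and future work

One semidefinite program controls fully quantum soft covering both at exponentially small fidelity and at fidelity close to one. The first regime gave the exact strong converse exponent. The second gave the resolvability rate of every finite-dimensional channel.

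Three questions remain open. Our exponent is exact for the fidelity, but it places the exponent of $1-T$ only between $\Gamma/2$ and $\Gamma$. Our second-order converse needs condition (9). Finally, the resolvability formula is regularised. By Corollary 15, a general single-letter formula would also give one for the quantum capacity of every injective channel.

## Appendix. Proof of Lemma 4 (after Haagerup and Musat)

Let $X=\sum_jg_jx_j$. By Wick's formula,
$$\mathbb E(XX^\dagger)^2=\Big(\sum_jx_jx_j^\dagger\Big)^2+\sum_jx_j\Big(\sum_lx_l^\dagger x_l\Big)x_j^\dagger\le(1+t)\mathbb 1.$$
In the same way, $\mathbb E(X^\dagger X)^2\le t(1+t)\mathbb 1$.

Let $K_0$ be $X$ with its singular values capped at $c=\frac12\sqrt{1+t}$, and put $D=X-K_0$. Since $[u-c]^+\le u^2/(4c)$ for $u\ge0$,
$$\mathbb E\,DD^\dagger\le\frac{\mathbb E(XX^\dagger)^2}{16c^2}\le\frac14\mathbb 1,\qquad\mathbb E\,D^\dagger D\le\frac t4\mathbb 1.$$
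Put $x_j'=\mathbb E\,\bar g_jD$ and $D'=D-\sum_jg_jx'_j$. Expanding $\mathbb E\,D'D'^\dagger\ge0$ and $\mathbb E\,D'^\dagger D'\ge0$ gives
$$\sum_jx'_jx_j'^\dagger\le\tfrac14\mathbb 1,\qquad\sum_jx_j'^\dagger x'_j\le\tfrac t4\mathbb 1.$$
Thus $\|K_0\|\le c$ and $\mathbb E\,\bar g_jK_0=x_j-x'_j$, and the family $(2x'_j)$ again satisfies the hypothesis. Repeating the construction produces $K_1,K_2,\dots$. The sum $K=\sum_{m\ge0}2^{-m}K_m$ has norm at most $2c=\sqrt{1+t}$, and its coefficients $\mathbb E\,\bar g_jK$ telescope to $x_j$. ∎
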